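\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{The linking invariant of algebraic curves without lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerville-Ball\'e and Meilhan attached a linking invariant to a plane curve split into two subcurves, and proved that it depends only on the embedded topology. We give a simpler proof of this theorem. The invariant is identified with the set of homology classes of the solutions of a linear system on singular chains. No lift has to be chosen, and invariance holds because a homeomorphism commutes with the boundary operator. The proof needs no hypothesis on orientations, and the homeomorphism need not be defined on the second subcurve. As an application, we recover by hand their two Zariski pairs, given by a cubic with three inflexional tangents and by the Klein quartic with three bitangents.
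\end{abstract}

\maketitle

\section*{Introduction}

Degrees, singularities and incidences do not suffice to tell how an algebraic curve sits in $\CC\PP^2$. This goes back to Zariski's work on sextics with six cusps~\cite{zariski}. Two curves which share these combinatorial data but are embedded differently are called, after Artal~\cite{artal}, a \emph{Zariski pair}.

One way to detect such pairs is to imitate the linking number of knots. Artal, Florens and Guerville-Ball\'e did so for line arrangements~\cite{AFG}, and Guerville-Ball\'e and Meilhan for general curves~\cite{GM}. Given two curves $\C$ and $\D$, the latter authors lift a cycle $\gamma$ of the intersection graph of $\C$ to a loop in $\C\setminus\D$. From this loop they obtain a coset $\lk_\gamma(\C,\D)$ in a quotient of $\HH_1(\CC\PP^2\setminus\D)$. Their main theorem, \cite[Theorem~1.6]{GM}, says that orientation-preserving homeomorphisms respect this coset. Its proof rests on \cite[Theorem~1.3]{GM}, which compares two lifts of $\gamma$. That comparison has two cases, according to whether the lifts are homologous in $\C$, and it uses a description of the kernel of $\HH_1(\C\setminus\D)\to\HH_1(\C)$.\\

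The original argument is already short. We simplify it by removing the choice of a lift, and the comparison with it. The cycle $\gamma$ determines a $0$-chain $z_C$ on each irreducible component $C$ of $\C$, and we consider \emph{all} solutions of
\[
	\partial c_C=z_C,\qquad c_C\text{ a $1$-chain in } C\setminus\D.
\]
The classes of the cycles $\sum_C c_C$ form exactly the coset of~\cite{GM}, since the solutions of a linear system form a coset of the solutions of the homogeneous one. A homeomorphism carries solutions to solutions, as it carries lifts to lifts in~\cite{GM}, and now nothing else is needed to transport the coset. There are no cases, and the homology of $\C$ plays no role. The whole proof consists of Lemma~\ref{lem:coset} and Theorem~\ref{thm:invariance}. It gives a little more: the homeomorphism has to be defined only on $\CC\PP^2\setminus\D$.

The rest of the paper shows that the examples of~\cite{GM} can be treated just as directly. There, the cubic is handled through connected numbers~\cite{shirane_connected,GS}, and the quartic by counting intersection points on a plot. Here both follow from one product formula, proved by the argument principle. We do not revisit the braid monodromy method of~\cite{GM}, nor its comparison with the invariant of~\cite{AFG}.\\

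Several related proofs are known. Guerville-Ball\'e and Shirane~\cite{GS} prove the invariance of a global version, using blow-ups, when $\C$ is smooth along $\D$. For line arrangements, the loop linking number of Cadegan-Schlieper, see~\cite{loop}, is linear on cycles of the incidence graph and is defined through the boundary manifold. Shirane's net voltage classes~\cite{shirane_graph} collect all lifts of a walk to a finite Galois cover of a graph. Taking all solutions at once is in the same spirit, and gluing chains with matching boundaries is the familiar idea behind the Mayer--Vietoris sequence. The product formula is a variation on the theorems of Menelaus and Carnot, and we claim no novelty for it: closely related computations with roots of the equation appear in~\cite{shirane_graph,ACM,BTY}.\\

\noindent\textbf{Convention.}
Chains and homology have integer coefficients. A curve is identified with its support, so it may be non-reduced. Statements of~\cite{GM} are numbered as in its revised arXiv version.

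\section{The linking invariant}

\subsection{Preliminaries}\label{sec:preli}

Let $\C$ and $\D$ be plane curves with no common component. We write $M=\CC\PP^2\setminus\D$, and $C^\circ=C\setminus\D$ for each irreducible component $C$ of $\C$. We use two standard facts. An irreducible curve with finitely many points removed is path-connected. Near any of its points, a curve is a union of discs, one for each branch, which meet only at that point. The definitions below are those of~\cite{GM}.

The \emph{intersection graph} of $\C$ has a vertex for each component $C$, a vertex for each point $P$ lying on at least two components, and an edge $e_{C,P}$ whenever $P\in C$. Let $\Gamma^\circ$ be the subgraph obtained by deleting the point-vertices that lie on $\D$. A \emph{cycle avoiding $\D$} consists of one or several closed oriented walks in $\Gamma^\circ$, with no repeated edge. One \emph{lifts} it by replacing each passage $P\to C\to P'$ with a path from $P$ to $P'$ in $C^\circ$. A walk reduced to the vertex $C$ lifts to a loop in $C^\circ$.

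Let $U$ be the part of $\C\setminus\D$ inside small open balls around the points of $\C\cap\D$. It is a disjoint union of punctured discs, one for each branch. We call it a \emph{collar}. Define two subgroups $J\subset I$ of $\HH_1(M)$:
\begin{itemize}
	\item $J$ is the image of $\HH_1(U)$, which does not depend on the radii of the balls;
	\item $I$ is the sum of the images of the groups $\HH_1(C^\circ)$.
\end{itemize}
Thus $J$, which is generated by the boundary circles of the $C^\circ$, is the indeterminacy subgroup $\mathcal{J}_\C$ of~\cite{GM}, and $I/J$ is the group denoted there by $\mathcal{I}_\C$. The \emph{linking of $\C$ with $\D$ along $\gamma$} is
\[
	\lk_\gamma(\C,\D)=([\widetilde\gamma]+I)/J\ \subset\ \HH_1(M)/J,
\]
where $\widetilde\gamma$ is a lift of $\gamma$. Its independence of $\widetilde\gamma$ is part of what we prove.

Given two such pairs of curves, an \emph{equivalence} is a homeomorphism $\phi:M_1\to M_2$ which maps $\C_1\setminus\D_1$ onto $\C_2\setminus\D_2$. Any homeomorphism of $\CC\PP^2$ taking $\C_1$ to $\C_2$ and $\D_1$ to $\D_2$ restricts to one. As is well known, $\phi$ matches the sets $C^\circ$ of the two sides. Indeed, remove the finitely many points that are singular on one side or the other; the $C^\circ$ are the closures of the connected components of what remains. Hence $\phi$ induces an isomorphism $\phi_\Gamma:\Gamma_1^\circ\to\Gamma_2^\circ$.

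\subsection{The linking invariant}

Orient $e_{C,P}$ from $C$ to $P$. Let $\gamma=\sum n_{C,P}\,e_{C,P}$ be any element of $\HH_1(\Gamma^\circ)$, for instance the class of a cycle avoiding $\D$. For each component $C$, consider the $0$-chain
\[
	z_C=\sum_P n_{C,P}\,P
\]
of $C^\circ$. The condition $\partial\gamma=0$ says that each $z_C$ has degree zero and that $\sum_C z_C=0$.

\begin{de}
A \emph{filling} of $\gamma$ is a family $(c_C)$, where $c_C$ is a singular $1$-chain in $C^\circ$ with $\partial c_C=z_C$. The sum $\sum_C c_C$ is then a cycle of $M$. We denote by $\Lambda(\gamma)\subset\HH_1(M)$ the set of the classes of these sums, over all fillings.
\end{de}

\begin{lem}\label{lem:coset}
The set $\Lambda(\gamma)$ is a coset of $I$, and it contains the class of every lift of $\gamma$. Hence $\lk_\gamma(\C,\D)=\Lambda(\gamma)/J$, whichever lift is used.
\end{lem}

\begin{proof}
A filling exists, since $z_C$ has degree zero and $C^\circ$ is path-connected. The other fillings are obtained by adding to each $c_C$ an arbitrary $1$-cycle of $C^\circ$, so $\Lambda(\gamma)$ is a coset of $I$. The paths of a lift, grouped by component, form a filling.
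\end{proof}

We can now prove the theorem of Guerville-Ball\'e and Meilhan, for all equivalences.

\begin{thm}\label{thm:invariance}
Let $\phi$ be an equivalence from $(\C_1,\D_1)$ to $(\C_2,\D_2)$. The isomorphism $\phi_*:\HH_1(M_1)\to\HH_1(M_2)$ maps $J_1$ onto $J_2$. For every cycle $\gamma$ avoiding $\D_1$, the induced isomorphism $\overline{\phi_*}$ of the quotients satisfies
\[
	\overline{\phi_*}\big(\lk_\gamma(\C_1,\D_1)\big)=\lk_{\phi_\Gamma(\gamma)}(\C_2,\D_2).
\]
\end{thm}

\begin{proof}
A collar $U_2$ has compact complement in $\C_2\setminus\D_2$. So $\phi^{-1}(U_2)$ has compact complement in $\C_1\setminus\D_1$, and contains a collar $U_1$. This gives $\phi_*(J_1)\subset J_2$, with equality by symmetry.

Since $\phi$ commutes with $\partial$, it is a bijection from the fillings of $\gamma$ to those of $\phi_\Gamma(\gamma)$. Thus $\phi_*\Lambda(\gamma)=\Lambda(\phi_\Gamma(\gamma))$, and Lemma~\ref{lem:coset} gives the formula.
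\end{proof}

\begin{rmk}
We did not ask $\gamma$ to be connected or to visit every component. Nor did we ask $\phi$ to preserve an orientation: $\phi_\Gamma(\gamma)$ carries the direction transported from $\gamma$. Since fillings can be added, $\Lambda$ is a homomorphism $\HH_1(\Gamma^\circ)\to\HH_1(M)/I$. In particular, reversing $\gamma$ changes the sign of the linking.
\end{rmk}

\subsection{Two variants}

The same proof covers the variants considered in \cite[Section~1.3]{GM}.

\subsubsection{Global linking}
This is the image of $\HH_1(\C\setminus\D)$ in $\HH_1(M)/J$. An equivalence maps $\C_1\setminus\D_1$ onto $\C_2\setminus\D_2$ and $J_1$ onto $J_2$, so it preserves this image.

\subsubsection{Cycles meeting $\D$}
Suppose that $\gamma$ passes through a set $S$ of point-vertices lying on $\D$. In~\cite{GM}, a lift is pushed off $\D$ in small balls around $S$, and $\HH_1(M)$ is also divided by the meridians of the components of $\D$ which meet $S$. This division amounts to replacing $M$ by the complement $M'$ of the other components of $\D$.

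Replace accordingly $C^\circ$ by $C^\circ\cup(C\cap S)\subset M'$, in the definitions of $I$ and of fillings, and replace $J$ by its image in $\HH_1(M')$. These sets are path-connected, and a pushed lift is homotopic in $M'$ to the unpushed one, so Lemma~\ref{lem:coset} still holds. A homeomorphism of $\CC\PP^2$ respecting the two subcurves again carries fillings to fillings, which proves invariance.

If no component $C$ has several branches at a point of $S$, then $\HH_1(C^\circ)$ surjects onto $\HH_1(C^\circ\cup(C\cap S))$, and we obtain exactly the coset of~\cite{GM}. Otherwise our coset also accounts for the loops of $C$ which change branch at a point of $S$, as two lifts may differ by such a loop.

\section{Computations}

\subsection{Winding numbers}

Let $D_k=\{f_k=0\}$, for $1\le k\le n$, be the components of $\D$, with $f_k$ irreducible of degree $d_k$. The group $\HH_1(M)$ is generated by their meridians $m_k$, with the single relation $\sum d_km_k=0$; see \cite[Chapter~4, \S1]{dimca}.

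A loop in $M$ is the projection of a loop in $\CC^3\setminus\{0\}$. Let $w_k$ be the winding number of $f_k$ along the latter. Another choice changes $(w_k)$ by a multiple of $(d_k)$, so $\sum w_km_k$ defines an endomorphism of $\HH_1(M)$. It fixes the meridians, and is therefore the identity. In other words, \emph{the class of the loop is $\sum w_km_k$}. This gives the description of $J$ in \cite[Proposition~1.5]{GM} without any use of local links.

\begin{propo}\label{propo:J}
The group $J$ is generated by the elements $\sum_k (b\cdot D_k)_P\,m_k$, where $P\in\C\cap\D$, $b$ is a branch of $\C$ at $P$, and $(b\cdot D_k)_P$ is the intersection multiplicity.
\end{propo}

\begin{proof}
Let $t\mapsto v(t)\in\CC^3\setminus\{0\}$ be a primitive parametrization of $b$. Then $(b\cdot D_k)_P$ is the order of $f_k(v(t))$ at $t=0$, which is its winding number along a small circle around $0$.
\end{proof}

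\subsection{Triangles}

Suppose that $\D=\{f=0\}$ with $f$ irreducible, and let $\A=L_1\cup L_2\cup L_3$ be three non-concurrent lines whose intersection points are not on $\D$. Choose a basis $v_1,v_2,v_3$ of $\CC^3$, indexed modulo $3$, such that $L_k$ corresponds to the plane $V_k=\langle v_k,v_{k+1}\rangle$. The graph $\Gamma^\circ$ of $\A$ is a circle. Let $\gamma$ go once around it, through $[v_1],[v_2],[v_3]$ in this order.

Let $r$ be the greatest common divisor of the intersection multiplicities of $\D$ with the $L_k$. It divides $\deg f$, and $f|_{V_k}=q_k^{\,r}$ for some binary forms $q_k$. Each $L_k^\circ$ is a punctured sphere, so $I=J$. By Proposition~\ref{propo:J}, the linking is then a single element of $\HH_1(M)/J=\ZZ/r\ZZ$.

\begin{thm}\label{thm:triangle}
With this notation,
\begin{equation}\label{eq:product}
	\exp\Big(\frac{2\pi i}{r}\lk_\gamma(\A,\D)\Big)=\prod_{k=1}^3\frac{q_k(v_{k+1})}{q_k(v_k)}.
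\end{equation}
\end{thm}

\begin{proof}
Join $v_k$ to $v_{k+1}$ by a smooth path $c_k$ in $V_k\setminus\{f=0\}$. The projections of these paths form a filling of $\gamma$. The winding number $w$ of $f$ along $c_1+c_2+c_3$ satisfies $2\pi i\,w=r\sum_k\int_{c_k}dq_k/q_k$. Divide by $r$ and exponentiate.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $(\A_1,\D_1)$ and $(\A_2,\D_2)$ be as above, with $\D_1$ and $\D_2$ smooth of degree at least~$3$. If the linking vanishes for exactly one of them, then no homeomorphism of $\CC\PP^2$ maps $\A_1\cup\D_1$ onto $\A_2\cup\D_2$.
\end{cor}

\begin{proof}
Such a homeomorphism matches irreducible components, as in Section~\ref{sec:preli}. It maps $\D_1$ to $\D_2$, since the other components are spheres. It maps $\gamma_1$ to $\pm\gamma_2$, which contradicts Theorem~\ref{thm:invariance}.
\end{proof}

\section{Applications}

\subsection{$3$-Artal curves}

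Let $\D$ be a smooth cubic, and let $L_1,L_2,L_3$ be non-concurrent tangent lines at inflexion points $P_1,P_2,P_3$. Each line meets $\D$ only at its inflexion point, so the vertices of the triangle $\A$ are not on $\D$. Here $r=3$, and $q_k$ is a linear form vanishing at $P_k$.

\begin{thm}
We have $\lk_\gamma(\A,\D)=0$ if and only if $P_1,P_2,P_3$ are collinear.
\end{thm}

\begin{proof}
A linear form $\ell$ on $\CC^3$ vanishes at $P_k$ if and only if $\ell|_{V_k}$ is a multiple of $q_k$, that is,
\[
	\ell(v_{k+1})=\frac{q_k(v_{k+1})}{q_k(v_k)}\,\ell(v_k).
\]
These three equations have a nonzero solution exactly when the product~\eqref{eq:product} is $1$.
\end{proof}

Both cases occur. On $x^3+y^3+z^3=0$, take $(x+y)(y+z)(z+\omega x)=0$ with $\omega^3=1$; the three inflexion points are collinear only for $\omega=1$. Corollary~\ref{cor:criterion} gives Artal's result.

\begin{cor}
A smooth cubic with a triangle of inflexional tangents at collinear points, and one with such a triangle at non-collinear points, form a Zariski pair.
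\end{cor}

\subsection{The quartic and its bitangents}

Let $\Q$ be the Klein quartic, with equation $f=-(x^3y+y^3z+z^3x)$. Let $\zeta$ be a primitive seventh root of unity, and put $\varepsilon_j=\zeta^j+\zeta^{-j}$; for $j=1,2,3$ these are units of $\ZZ[\zeta]$. By Shioda~\cite[Section~4]{shioda}, see also \cite[Section~3]{BTY}, the four lines $L_k:x+a_ky+b_kz=0$ with
\[
	(a_k,b_k)=(1,1),\quad(\varepsilon_3^{-2},\varepsilon_1^2),\quad(\zeta^3\varepsilon_3^{-2},\zeta\varepsilon_1^2),\quad(\zeta^2\varepsilon_2^{-2},\zeta^3\varepsilon_3^2)
\]
are bitangents: the restriction of $f$ to each is the square of a quadratic form $q_k(y,z)$. As in~\cite{GM}, put $\A_1=L_1\cup L_2\cup L_3$ and $\A_2=L_1\cup L_2\cup L_4$.

\begin{thm}
The curves $\Q\cup\A_1$ and $\Q\cup\A_2$ have the same combinatorics, with $r=2$. In $\ZZ/2\ZZ$ we have $\lk_{\gamma_1}(\A_1,\Q)=0$ and $\lk_{\gamma_2}(\A_2,\Q)=1$.
\end{thm}

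\begin{proof}
On the line $x+ay+bz=0$ we have
\[
	f=a^3y^4+(3a^2b-1)y^3z+3ab^2y^2z^2+(a+b^3)yz^3+bz^4.
\]
Each $b_k$ is the square of a unit of $\ZZ[\zeta]$, as $\zeta=\zeta^8$. Solving for the coefficients of $q_k$, starting from that of $z^2$, shows that they lie in $\ZZ[\zeta,\frac12]$. We reduce them by the homomorphism to $\FF_{29}$ with $\zeta\mapsto7$, which sends $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ to $(3,7,18)$. For a suitable choice of the sign of each $q_k$, we get the first table below, which is checked by squaring. The point $L_k\cap L_l$ has $(y,z)=(b_l-b_k,a_k-a_l)$, and the second table gives the values of $q_k$ and $q_l$ there.
\[
\begin{array}{c|c|c}
	k&(a_k,b_k)&q_k\\ \hline
	1&(1,1)&y^2+yz+z^2\\
	2&(6,9)&10y^2-8yz+3z^2\\
	3&(-1,5)&12y^2+3yz+11z^2\\
	4&(1,4)&-y^2+9yz+2z^2
\end{array}
\qquad\quad
\begin{array}{c|c|c|c}
	k,l&(y,z)&q_k&q_l\\ \hline
	1,2&(8,-5)&20&20\\
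	1,3&(4,2)&-1&-1\\
	2,3&(-4,7)&9&9\\
	1,4&(3,0)&9&-9\\
	2,4&(-5,5)&3&3
\end{array}
\]
The discriminants of the $q_k$ reduce to $-3,2,3,2$, so each line is simply tangent to $\Q$ at two distinct points. The values in the second table are nonzero, so no vertex is on $\Q$. Modulo $29$, the vector $(8,-5)$ is proportional neither to $(4,2)$ nor to $(3,0)$, so neither triple of lines is concurrent. This proves the first assertion.

At $L_k\cap L_l$ we have $q_k^2=f=q_l^2$, hence $q_k/q_l=\pm1$ in $\CC$, and this sign can be read modulo~$29$. The product~\eqref{eq:product} is the product of these signs over the three vertices. The sign is $-1$ only at $L_1\cap L_4$. So the product is $1$ for $\A_1$ and $-1$ for $\A_2$.
\end{proof}

Corollary~\ref{cor:criterion} now gives the second example of~\cite{GM}, also obtained in~\cite{BTY}.

\begin{cor}
The pair $(\Q\cup\A_1,\Q\cup\A_2)$ is a Zariski pair.
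\end{cor}

\end{document}
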